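\documentclass[10pt,journal,twocolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}
\usepackage{cite}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{note}{Note}

\begin{document}
\title{Large Lists for Reed--Solomon Codes\\ over Prime Fields at Every Rate\\ Based on Key Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reed--Solomon codes of length $n$ and rate $\rho$ over prime fields can
be list decoded up to the relative radius $1-\rho-\eps$ with lists of
size $n^{C(\rho,\eps)}$. It was recently shown that the exponent is
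unbounded when the rate and the gap $\eps$ tend to zero together. This
article proves that it is unbounded at every fixed rate. The agreement
conditions are written as a Key Equation, and many solutions with one
and the same syndrome are constructed. For every $0<\rho<1$ we obtain
lists of size $n^{\Omega(1/\sqrt{\eps})}$ over infinitely many prime
fields, for full-length codes, for codes on multiplicative subgroups of
bounded index, and for multiplicity codes of fixed order. At rate $1/2$
no condition on the prime is needed: the full-length codes have
polynomially bounded lists if and only if the gap stays bounded away
from zero.
\end{abstract}

\begin{IEEEkeywords}
Key Equation, list decoding, list size, multiplicity codes, permutation
polynomials, proximity gaps, Reed--Solomon codes.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{I}{n} 2026, Brakensiek, Chen, Putterman, Zhang and
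Zheng~\cite{BCPZZ} showed that Reed--Solomon codes over prime fields can
be list decoded up to capacity, far beyond the radius $1-\sqrt{\rho}$ of
Guruswami and Sudan~\cite{GS}. In the form given by Jeronimo~\cite{Jer}
and by Harsha, Kumar and Saptharishi~\cite{HKS}, every such code of
length $n$ and rate $\rho$ has at most $n^{C(\rho,\eps)}$ codewords in a
ball of relative radius $1-\rho-\eps$. The known values of
$C(\rho,\eps)$ grow rapidly as $\eps$ decreases. Since a decoder has to
print its list, it matters whether this growth is necessary.

\begin{problem}[Fixed Exponent] \label{prob_main}
Is there a rate $0<\rho<1$ and a constant $c$ such that, for every
$\eps>0$, all Reed--Solomon codes of rate $\rho$ over prime fields have
lists of size $O_\eps(n^c)$ at relative radius $1-\rho-\eps$?
\end{problem}

Several lower bounds are known. The counting argument of Justesen and
H{\o}holdt~\cite{JH} and the construction of Krachun, Kazanin and
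Hab\"ock~\cite{KKH} need a gap of order $1/\log n$. The bounds of
Ben-Sasson, Kopparty and Radhakrishnan~\cite{BKR} and of Zhu~\cite{Zhu}
concern small characteristic. The closest work is that of Alrabiah, Goyal
and Guruswami~\cite{AGG}, who disproved the conjecture that lists over
prime fields are bounded. For infinitely many primes, they found $n$
codewords at a relative agreement of about $3/2$ times the rate. For each
$r$ they also found $\Omega_r(n^r)$ codewords at rate $\Theta(1/r)$ and
gap $\Omega(1/r^2)$. The rate tends to zero as the exponent grows, so
these results do not decide Problem~\ref{prob_main}.

In this paper, we answer Problem~\ref{prob_main} in the negative. We
prove the following.
\begin{enumerate}
\item At every rate, lists of size $n^{\Omega_\rho(1/\sqrt{\eps})}$ occur,
also on multiplicative subgroups of bounded index and for multiplicity
codes of fixed order (Theorem~\ref{thm_rate} and
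Corollary~\ref{cor_exponent}).
\item At rate $1/2$ the exponent is unbounded along all primes
(Theorem~\ref{thm_allprimes}). At any other rate it is unbounded along
almost all primes (Corollary~\ref{cor_almost}).
\item At low rates, $\Omega(n^r)$ codewords occur at an agreement
arbitrarily close to $1+1/r$ times the rate (Corollary~\ref{cor_low}).
For $r=1$ this raises the factor $3/2$ of~\cite{AGG} to~$2$.
\end{enumerate}
The order $1/\sqrt{\eps}$ of the exponent is the one that~\cite{AGG}
obtains at vanishing rate, and we do not improve it.

Our construction can be stated in terms of the univariate reformulation of Roth and
Ruckenstein~\cite{RR} and its extension to multiplicities by Zeh, Gentner
and Augot~\cite{ZGA}. This reformulation turns vanishing conditions into divisibility by
a power of one polynomial and then, after reversal, into a Key Equation.
A decoder solves this equation for a given syndrome. We go the other way,
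and prescribe many solutions which share their syndrome.

Three ingredients come from~\cite{AGG}: low-degree images of a subgroup
have many vanishing power sums (Lemma~\ref{lem_depth}), overlaps can be
bounded by averaging, and shifted cubes give images without overlaps.
Raising the rate by common roots is a standard device, used for example
in~\cite{Zhu}. It cannot be applied directly to the large lists
of~\cite{AGG}, because their agreement sets move through the whole field
and meet the common roots too often. The new steps are to confine the
moving sets to a fixed small subgroup, to iterate permutation polynomials
when $p-1$ has no suitable divisor, and to show by Weil's bound that the
resulting images are distinct.

The article is organized as follows. Section~\ref{sec_defs} fixes the
notation. Section~\ref{sec_KE} derives the Key Equation and a family of
solutions with a common syndrome. Section~\ref{sec_rate} treats arbitrary
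rates and Section~\ref{sec_primes} arbitrary primes. A consequence for
proximity gaps is drawn in Section~\ref{sec_prox}, and
Section~\ref{sec_concl} concludes.

\section{Definitions and Preliminaries} \label{sec_defs}

Let $p$ be a prime and let $\Fb$ be an algebraic closure of $\F$. The
evaluation set is a subset $D\subseteq\F$ with $n$ elements, and
$G(x)=\prod_{\alpha\in D}(x-\alpha)$. For a divisor $m$ of $p-1$, we
write $H_m$ for the subgroup of index $m$ in $\F^*$. It consists of the
nonzero $m$th powers.

\begin{definition}[Code of Order $s$]
Let $s\ge1$ and $1\le k\le sn$. The code of order $s$ and dimension $k$
on $D$ consists of the words
\begin{equation*}
\big(f(x) \bmod (x-\alpha)^s\big)_{\alpha\in D},
\quad f\in\F[x],\ \deg f<k .
\end{equation*}
Its rate is $k/(sn)$. It is a Reed--Solomon code for $s=1$ and a
univariate multiplicity code for $s>1$.
\end{definition}

By the Chinese Remainder Theorem, every received word is represented by a
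polynomial $R(x)$. We say that $f$ \emph{agrees} with $R$ at $\alpha$ if
$(x-\alpha)^s$ divides $R-f$.

\begin{definition}[List Size]
For a real number $a$, let $L_s(D,k,a)$ be the maximum over all $R$ of
the number of polynomials $f$ of degree less than $k$ that agree with $R$
at $a$ or more points of $D$.
\end{definition}

Thus the relative radius $1-\rho-\eps$ corresponds to $a=(\rho+\eps)n$.

\begin{definition}[Depth]
For a multiset $M$ of $N$ elements of $\F$, let $\supp M$ be its set of
distinct elements and let $\Pi_M(x)=\prod_{\gamma\in M}(1-\gamma x)$. For
$1\le w\le N$, we say that $M$ has depth $w$ if
$\Pi_M(x)\equiv1 \bmod x^w$.
\end{definition}

We use Weil's bound in the version that allows singular curves.

\begin{theorem}[Weil Bound~\cite{AP}] \label{thm_weil}
An absolutely irreducible projective plane curve of degree $\delta$ over
$\F$ has $p+1+\theta$ rational points, where
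$|\theta|\le(\delta-1)(\delta-2)\sqrt p$.
\end{theorem}

At most $\delta$ of these points lie at infinity. Hence an absolutely
irreducible polynomial of degree $\delta$ in $\F[u,v]$ has between
$p-\delta^2\sqrt p$ and $p+\delta^2\sqrt p$ zeros in $\F^2$.

\section{Key Equations with a Common Syndrome} \label{sec_KE}

\subsection{Univariate Reformulation of the Agreement Conditions}

Let $R(x)$ be monic of degree $A\ge k$. We define the reciprocal
polynomials and the syndrome series by
\begin{equation*}
\overline R(x)=x^AR(x^{-1}),\quad
\overline G(x)=\Pi_D(x),\quad
S(x)=\frac{\overline R(x)}{\overline G(x)^s}.
\end{equation*}
The next statement is the case of a single codeword of the reformulation
in~\cite{ZGA}. For $s=1$ it is the classical Key Equation.

\begin{proposition}[Univariate Reformulation] \label{prop_KE}
Let $J\subseteq D$, $a=n-|J|$ and $\Lambda(x)=\Pi_J(x)$. A polynomial $f$
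of degree less than $k$ that agrees with $R$ on $D\setminus J$ exists if
and only if there is a polynomial $\Omega(x)$ with $\deg\Omega\le A-sa$
and
\begin{equation} \label{eq_KE}
\Lambda(x)^s\cdot S(x)\equiv\Omega(x) \bmod x^{A-k+1}.
\end{equation}
The two polynomials are related by
\begin{equation} \label{eq_recover}
x^A\cdot(R-f)(x^{-1})=\Omega(x)\cdot\Pi_{D\setminus J}(x)^s .
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $\lambda(x)=\prod_{\alpha\in J}(x-\alpha)$. Agreement on
$D\setminus J$ means that $\lambda^s\cdot(R-f)=B\cdot G^s$ for a
polynomial $B$, which then has degree $A-sa$. Reversal
gives~\eqref{eq_recover} with $\Omega(x)=x^{A-sa}B(x^{-1})$. Since
$x^{A-k+1}$ divides $x^Af(x^{-1})$, we obtain
\begin{equation} \label{eq_mid}
\overline R(x)\equiv\Omega(x)\cdot\Pi_{D\setminus J}(x)^s
\bmod x^{A-k+1}.
\end{equation}
Division by the invertible series
$\Pi_{D\setminus J}^s=\overline G^s/\Lambda^s$ shows
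that~\eqref{eq_mid} is equivalent to~\eqref{eq_KE}.

Conversely, let $\Omega$ be given. The right side of~\eqref{eq_recover}
has degree at most $A$, so~\eqref{eq_recover} defines a polynomial $f$,
and $R-f$ is a multiple of $(G/\lambda)^s$. By~\eqref{eq_mid} we have
$\deg f<k$.
\end{IEEEproof}

The coefficients of $x^j$ in~\eqref{eq_KE} with $A-sa<j\le A-k$ give a
homogeneous Hankel system of $sa-k$ equations for $\Lambda^s$. A large
list at a constant gap is therefore a syndrome for which many error
locators satisfy a linear number of equations.

\subsection{Solutions from Multisets of Large Depth}

\begin{proposition}[Common Syndrome] \label{prop_common}
Let $T\subseteq D$ have $b$ elements, let $1\le w\le N$, and let
\begin{equation*}
s(N+b)-w+1\le k\le sn .
\end{equation*}
Put $R(x)=x^{sN}\prod_{\alpha\in T}(x-\alpha)^s$. For each multiset $M$
of $N$ elements and depth $w$ there is a polynomial $f_M$ of degree less
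than $k$ that agrees with $R$ on
\begin{equation*}
I_M=T\cup(D\cap\supp M).
\end{equation*}
Distinct multisets give distinct polynomials.
\end{proposition}
\begin{IEEEproof}
We have $A=s(N+b)$ and $\overline R=\Pi_T^s$. It suffices to treat
$k=A-w+1$. Let $J=D\setminus I_M$ and
\begin{equation*}
\Omega(x)=\big(\Pi_T(x)\,\Pi_M(x)/\Pi_{I_M}(x)\big)^s .
\end{equation*}
Every element of $I_M$ occurs in $T$ or in $M$, so $\Omega$ is a
polynomial of degree at most $A-s|I_M|$. Since
$\Pi_M\equiv1\bmod x^w$,
\begin{equation*}
\Lambda^s\cdot S=\big(\Pi_T/\Pi_{I_M}\big)^s\equiv\Omega \bmod x^w .
\end{equation*}
Proposition~\ref{prop_KE} yields $f_M$, and~\eqref{eq_recover} reads
\begin{equation*}
R(x)-f_M(x)=\prod_{\alpha\in T}(x-\alpha)^s\prod_{\gamma\in M}(x-\gamma)^s .
\end{equation*}
Hence $f_M$ determines $M$.
\end{IEEEproof}

The depth of $M$ lowers the dimension. Each repetition in $M$, and each
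element of $M$ in $T$ or outside $D$, costs one agreement and is absorbed
by $\Omega$. We need many multisets whose depth exceeds this cost. They
are supplied by the following lemma, whose proof we include for
completeness.

\begin{lemma}[Depth of an Image~\cite{AGG}] \label{lem_depth}
Let $H\subseteq\F^*$ be a subgroup of order $N$, and let $g\in\F[u]$
satisfy $g(0)=0$ and $\deg g\le d$, where $d\ge1$. Then the multiset
$M=(g(u))_{u\in H}$ has depth $\lceil N/d\rceil$.
\end{lemma}
\begin{IEEEproof}
For $1\le j<N/d$, the polynomial $g^j$ contains only monomials $u^i$ with
$0<i<N$, and each of them sums to zero over $H$. So the power sums
$\sigma_j=\sum_{\gamma\in M}\gamma^j$ vanish for these $j$. The identity
$-x\,\Pi_M'=\Pi_M\sum_{j\ge1}\sigma_jx^j$ and $N<p$ show that the
coefficient of $x^j$ in $\Pi_M$ vanishes as well.
\end{IEEEproof}

\subsection{Example: A Reed--Solomon Code over GF(17)}

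Let $D=\mathbb{F}_{17}$, $s=1$, $T=\emptyset$ and $g(u)=u^2+u$. The image
of the eight nonzero squares is $M=(0,2,2,3,4,5,6,12)$, which has depth
$4$. We get $R(x)=x^8$, $k=5$, $\Omega(x)=1-2x$ and
\begin{equation*}
f_M(x)=2x^4+16x^3+3x^2+8x .
\end{equation*}
This polynomial agrees with $R$ at seven points. The $16$ nonzero
multiples of $M$ are distinct and solve the same Key Equation.

\section{Large Lists at Every Rate with Images Inside a Subgroup}
\label{sec_rate}

\subsection{Common Values of Two Polynomials on a Subgroup}

To count our multisets, we must know when two polynomials have the same
image. The following bound is used here and in Section~\ref{sec_primes}.

\begin{proposition}[Common Values] \label{prop_values}
Let $m$ divide $p-1$. Let $g,h\in\F[u]$ be squarefree of the same degree
$d$, with $g(0)=h(0)=0$. Assume that there is no $c\in\Fb$ with
$g(u)=h(cu)$. Let $\nu$ be the number of absolutely irreducible factors
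of $g(u)-h(v)$ that are defined over $\F$. Then $\nu\le d$, and
\begin{equation} \label{eq_values}
\big|\{(u,v)\in H_m^2: g(u)=h(v)\}\big|\le\frac{\nu p}{m^2}+d^2\sqrt p .
\end{equation}
\end{proposition}

The leading coefficient of $g(u)-h(v)$ in $v$ is constant, so we may take
all its factors monic in $v$. The proposition rests on one lemma.

\begin{lemma} \label{lem_irred}
Under the assumptions of Proposition~\ref{prop_values}, let $Z(u,v)$ be
an irreducible factor of $g(u)-h(v)$ over $\Fb$. Then $Z(X^m,Y^m)$ is
irreducible over $\Fb$.
\end{lemma}
\begin{IEEEproof}
Let $E=\Fb(u,v)$ be the function field of $Z=0$, and let
$e=\deg_vZ=[E:\Fb(u)]$. Both $u$ and $v$ are nonconstant. The relation
$g(u)=h(v)$ and the equality of the degrees show that $u$ and $v$ have
the same poles with the same orders.

Consider a zero of $u$. There $v$ takes a value $\beta$ with
$h(\beta)=0$. As $h$ is squarefree, $h'(\beta)\ne0$. The curve
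$g(u)=h(v)$ is thus smooth at $(0,\beta)$ with local parameter $u$. So
all zeros of $u$ are simple, and by symmetry all zeros of $v$ are simple.

If $v/u$ were a constant $c$, we would have $g(u)=h(cu)$. Hence $u/v$ has
a zero $P$ and a pole $P'$, and neither of them is a pole of $u$ or $v$.
It follows that
\begin{equation*}
(\ord_Pu,\ord_Pv)=(1,0),\quad(\ord_{P'}u,\ord_{P'}v)=(0,1).
\end{equation*}
Therefore $u^iv^j$ is an $m$th power in $E$ only if $m$ divides both $i$
and $j$. Let $X^m=u$ and $Y^m=v$. Since $p\nmid m$, Kummer
theory~\cite[Ch.~VI, \S8]{Lang} gives $[E(X,Y):E]=m^2$. The field
$E(X,Y)=\Fb(X,Y)$ then has degree $m^2e$ over $\Fb(u)$, and so degree
$me$ over $\Fb(X)$. The polynomial $Z(X^m,Y^m)$ is monic of degree $me$
in $Y$. It is therefore the minimal polynomial of $Y$ over $\Fb(X)$, and
it is irreducible.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop_values}]
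Each factor has positive degree in $v$, so $\nu\le d$. By
Lemma~\ref{lem_irred}, the irreducible factors of $g(X^m)-h(Y^m)$ over
$\Fb$ are the polynomials $Z(X^m,Y^m)$, and $\nu$ of them are defined
over $\F$. Their total degrees $\delta$ add up to $md$.

A factor defined over $\F$ has at most $p+\delta^2\sqrt p$ zeros in
$\F^2$ by Theorem~\ref{thm_weil}. For any other factor, each zero in
$\F^2$ is also a zero of a different conjugate factor, so there are at
most $\delta^2$ of them by B\'ezout's theorem. Altogether,
$g(X^m)=h(Y^m)$ has at most $\nu p+m^2d^2\sqrt p$ solutions in $\F^2$.
Each pair counted in~\eqref{eq_values} comes from exactly $m^2$ of them.
\end{IEEEproof}

\subsection{Images Confined to a Subgroup}

We now raise the values of a polynomial to the $t$th power. This divides
the depth by $t$. In exchange, the nonzero values stay in the fixed set
$H_t$, and all other positions remain free for the set $T$.

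\begin{proposition}[Confined Images] \label{prop_confined}
Let $t$ and $m$ divide $p-1$. Let $d\ge2$, $m\ge2td$, $p\ge m^6$ and
$N=(p-1)/m$. There are at least $p^{d-1}/(4t)$ distinct multisets of $N$
elements and depth $\lceil N/(td)\rceil$, each of which contains at least
\begin{equation*}
N-t(N+1)/m
\end{equation*}
distinct elements of $H_t$.
\end{proposition}
\begin{IEEEproof}
Choose $g(u)=u+g_2u^2+\dots+g_du^d$ uniformly among the $p^{d-1}$
polynomials of this form, and let
\begin{equation*}
M_g=\big(g(u)^t\big)_{u\in H_m}.
\end{equation*}
Lemma~\ref{lem_depth}, applied to $g^t$, gives the depth.

1) \emph{Repetitions.} Let $V$ be the number of $u\in H_m$ with $g(u)=0$,
plus the number of unordered pairs $u\ne v$ in $H_m$ with
$g(u)^t=g(v)^t$. Then $M_g$ contains at least $N-V$ distinct elements of
$H_t$. For fixed $u\in H_m$, we have $g(u)=0$ with probability $1/p$. A
pair is counted only if $g(u)-\zeta g(v)=0$ for one of the $t$ elements
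$\zeta\in\F$ with $\zeta^t=1$. This expression is an affine function of
$g_2,\dots,g_d$. It is not identically zero, because $u=\zeta v$ and
$u^2=\zeta v^2$ force $u=v$. So it vanishes with probability at most
$1/p$, and
\begin{equation*}
\mathbb{E}[V]\le\frac Np+\frac{tN(N-1)}{2p}\le\frac{t(N+1)}{2m}.
\end{equation*}
By Markov's inequality, $V\le t(N+1)/m$ with probability at least $1/2$.

The polynomial $u^{d-1}+g_2u^{d-2}+\dots+g_d$ is uniform among the monic
polynomials of degree $d-1$. It has constant term zero with probability
$1/p$, and a repeated root with probability at most $1/p$. Outside these
two events, $g$ is squarefree of degree $d$. Call $g$ \emph{good} if it
is squarefree of degree $d$ and $V\le t(N+1)/m$. At least a fraction
$1/2-2/p\ge1/4$ of the polynomials is good.

2) \emph{Distinctness.} Let $g$ and $h$ be good with $M_g=M_h$. Then at
least $N$ pairs $(u,v)\in H_m^2$ satisfy $g(u)^t=h(v)^t$. Hence, for some
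$\zeta\in\F$ with $\zeta^t=1$, at least $N/t$ pairs satisfy
$g(u)=\zeta h(v)$. On the other hand, $d\le m/(2t)$ and $m^3\le\sqrt p$
give
\begin{equation*}
\frac{dp}{m^2}+d^2\sqrt p\le\frac{p}{2mt}+\frac{p}{4mt^2}
\le\frac{3p}{4mt}<\frac Nt .
\end{equation*}
So~\eqref{eq_values} fails for $g$ and $\zeta h$, and
Proposition~\ref{prop_values} implies $g(u)=\zeta h(cu)$ for some $c$.
The linear coefficients give $c=\zeta^{-1}$. Thus $h$ and $\zeta$
determine $g$, and each multiset arises from at most $t$ good
polynomials.
\end{IEEEproof}

With $t=1$ and $T=\emptyset$ we obtain the result for low rates.

\begin{corollary}[Low Rates] \label{cor_low}
Let $r\ge1$ and $m\ge2(r+1)$. For every prime $p\ge m^6$ with
$p\equiv1\bmod m$, put
\begin{equation*}
N=\frac{p-1}m,\quad k=N+1-\Big\lceil\frac N{r+1}\Big\rceil,\quad
a=N-\frac{N+1}m .
\end{equation*}
Then $L_1(\F,k,a)\ge p^r/4$. As $p$ grows, $k/p$ tends to $r/((r+1)m)$
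and $a/k$ tends to $(1+1/r)(1-1/m)$.
\end{corollary}
\begin{IEEEproof}
Apply Proposition~\ref{prop_common} to the multisets of
Proposition~\ref{prop_confined} with $d=r+1$.
\end{IEEEproof}

\subsection{The List Size at a Prescribed Rate}

\begin{theorem}[Every Rate] \label{thm_rate}
Let $0<\rho<1$ and $s\ge1$. Let $t$ and $m$ be divisors of $p-1$ with
\begin{equation*}
\max\{4st^2,\;t/\rho\}\le m\le p^{1/6}.
\end{equation*}
Let $D\subseteq\F$ be any set of $n$ points with $H_t\subseteq D$ and
$|H_t|\le(1-\rho)n$. Put $k=\lfloor\rho sn\rfloor$ and
$d=\lfloor m/(2st^2)\rfloor$. Then
\begin{equation*}
L_s\Big(D,\;k,\;\Big(\rho+\frac t{2m^2}\Big)n\Big)\ge\frac{p^{d-1}}{4t}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
We have $d\ge2$ and $m\ge2td$, so Proposition~\ref{prop_confined}
applies. Let $N=(p-1)/m$, $w=\lceil N/(td)\rceil$ and
\begin{equation*}
b=\lfloor(k+w-1)/s\rfloor-N .
\end{equation*}
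From $m\ge t/\rho$ we get $N\le\rho|H_t|\le\rho n$. Hence
$b\ge\lfloor\rho n\rfloor-N\ge0$. From $w\le N$ we get
$b\le\rho n\le n-|H_t|$. We can therefore fix a set
$T\subseteq D\setminus H_t$ with $b$ elements. By the choice of $b$, we
have $k\ge s(N+b)-w+1$.

Proposition~\ref{prop_common} now gives at least $p^{d-1}/(4t)$ distinct
polynomials of degree less than $k$ and one received word. Since $T$ and
$H_t$ are disjoint, the number of agreements of each polynomial is at
least
\begin{align*}
b+N-\frac{t(N+1)}m
&\ge\frac{k+w}s-1-\frac{tN}m-1\\
&\ge\rho n+\frac N{std}-\frac{tN}m-3\\
&\ge\rho n+\frac{t(p-1)}{m^2}-3 .
\end{align*}
The last step uses $d\le m/(2st^2)$. Because $p\ge m^6$ and $m\ge4$, the
last expression is at least $\rho n+tp/(2m^2)$, and $p\ge n$.
\end{IEEEproof}

\begin{corollary}[Growth of the Exponent] \label{cor_exponent}
Fix $0<\rho<1$ and integers $s,i\ge1$, and put
$t=i\lceil1/(1-\rho)\rceil$. For sufficiently small $\eps>0$, let $m$ be
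the largest power of two with $2\eps m^2\le t$. Let $p\ge m^6$ be a prime
such that $t$ and $m$ divide $p-1$. Then every set $D$ with
$H_i\subseteq D\subseteq\F$ satisfies
\begin{equation*}
L_s\big(D,\lfloor\rho sn\rfloor,(\rho+\eps)n\big)\ge n^{c/\sqrt\eps},
\quad c=\frac1{12\,s\,t^{3/2}} .
\end{equation*}
\end{corollary}
\begin{IEEEproof}
We have $H_t\subseteq H_i$ and $|H_t|\le(1-\rho)|H_i|$. Moreover,
$m>\sqrt{t/(8\eps)}$, so $m\ge\max\{12st^2,t/\rho\}$ for small $\eps$.
Theorem~\ref{thm_rate} applies with gap $t/(2m^2)\ge\eps$. It gives at
least $p^{d-2}\ge n^{d-2}$ codewords, and
\begin{equation*}
d-2\ge\frac m{2st^2}-3\ge\frac m{4st^2}\ge\frac c{\sqrt\eps}.
\end{equation*}
\end{IEEEproof}

By Dirichlet's theorem there are infinitely many such primes for each
$\eps$. The case $s=i=1$ answers Problem~\ref{prob_main}. In particular,
at no rate can all Reed--Solomon codes over prime fields be list decoded
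in time $O_\eps(n^{o(1/\sqrt\eps)})$, if the list is written out.

\begin{corollary}[Almost All Primes] \label{cor_almost}
Fix $0<\rho<1$ and $r\ge1$, and let $\eps(p)$ tend to zero. Then
\begin{equation*}
L_1\big(\F,\lfloor\rho p\rfloor,(\rho+\eps(p))p\big)\ge p^r
\end{equation*}
holds for a set of primes of relative density one.
\end{corollary}
\begin{IEEEproof}
We may assume that $r$ is an integer. For $3\le y\le z$, the primes $p$
such that $p-1$ has no prime divisor in $[y,z]$ have relative density
$\prod_\ell(1-1/(\ell-1))$, where $\ell$ runs over the primes in $[y,z]$.
This product tends to zero as $z$ grows.

Let $\eta>0$. Choose $z_1$ such that, outside density $\eta$, the number
$p-1$ has a divisor $t$ with $1/(1-\rho)\le t\le z_1$. Then choose $z_2$
such that, outside density $\eta$, it has a divisor $m$ with
\begin{equation*}
\max\{2(r+2)z_1^2,\;z_1/\rho\}\le m\le z_2 .
\end{equation*}
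For the remaining large primes, Theorem~\ref{thm_rate} applies with
$s=1$, $d\ge r+2$ and a gap of at least $1/(2z_2^2)\ge\eps(p)$. So the
exceptions have upper density at most $2\eta$, and $\eta$ was arbitrary.
\end{IEEEproof}

\subsection{Example: Primitive Reed--Solomon Codes of Rate $3/4$}

Let $D=\F^*$, $\rho=3/4$, $s=1$, $t=4$ and $m=256$, so that $d=8$. For
every prime $p\ge2^{48}$ with $p\equiv1\bmod256$, there are at least
$p^7/16$ codewords within relative distance $1/4-2^{-15}$ of one word.
The moving agreements lie among the fourth powers, and the common ones
lie in the other three cosets. With $m=512$ and $p\ge2^{54}$,
$p\equiv1\bmod512$, the gap is $2^{-17}$ and the bound is $p^{15}/16$.

\begin{note}
The point of these bounds is that the gap does not depend on $p$. For
primes of machine-word size, such gaps are below $1/\log p$, and there
the counting argument of~\cite{JH} gives larger lists.
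\end{note}

\section{Large Lists over Every Prime Field with Iterated Permutation
Polynomials} \label{sec_primes}

\subsection{Images of the Squares under Iterated Permutations}

Theorem~\ref{thm_rate} needs a divisor $m$ of $p-1$ of moderate size,
which need not exist. But if a prime $\ell$ does not divide $p-1$, then
$u\mapsto u^\ell$ permutes $\F$. We use this alternative. For
$\beta\in\F^*$, let
\begin{equation*}
g_\beta(u)=(u+\beta)^\ell-\beta^\ell .
\end{equation*}
For $\ell=3$, these are the shifted cubes of~\cite{AGG}.

\begin{proposition}[Iterated Permutations] \label{prop_iter}
Let $\ell$ be an odd prime that does not divide $p-1$. Let $j\ge1$,
$d=\ell^j$, $p\ge64d^4$ and $N=(p-1)/2$. There are $(p-1)^j$ distinct
subsets of $\F$ with $N$ elements and depth $\lceil N/d\rceil$.
\end{proposition}
\begin{IEEEproof}
Consider the compositions $g=g_{\beta_1}\circ\dots\circ g_{\beta_j}$ with
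all $\beta_i\in\F^*$. Each of them is monic of degree $d$, fixes zero and
permutes $\F$. So $g(H_2)$ has $N$ distinct elements, and it has the
claimed depth by Lemma~\ref{lem_depth}. We show in three steps that
different tuples give different sets.

1) \emph{The tuple is determined by $g$.} Suppose that
$g_\beta\circ h=g_\gamma\circ\tilde h$, where $h$ and $\tilde h$ are monic
of the same positive degree and vanish at zero. Then
$(h+\beta)^\ell-(\tilde h+\gamma)^\ell$ is constant. It is the product of
$h+\beta-\tilde h-\gamma$ and a polynomial of positive degree with
leading coefficient $\ell\ne0$. So the first factor is zero. Evaluation
at zero gives $\beta=\gamma$, and then $h=\tilde h$. The claim follows by
induction on $j$.

2) \emph{The compositions are squarefree and not related by scaling.} By
the chain rule, the critical values of $g_\beta\circ h$ over $\Fb$ are
$g_\beta(-\beta)$ and the images under $g_\beta$ of the critical values
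of $h$. Since $g_\beta$ permutes $\F^*$, induction shows that all
critical values of $g$ lie in $\F^*$. Hence $g$ is squarefree, and
$g'(0)\ne0$. Now let $g(u)=h(cu)$ for two compositions $g$ and $h$. The
linear coefficients give $c\in\F^*$, and the leading coefficients give
$c^d=1$. As $\gcd(d,p-1)=1$, we have $c=1$ and $g=h$.

3) \emph{The images differ.} Let $g\ne h$ be two compositions. Since $h$
is a permutation, $g(u)=h(v)$ has exactly $p$ solutions in $\F^2$.
Suppose that $g(u)-h(v)$ had two absolutely irreducible factors over
$\F$, of degrees $\delta_1$ and $\delta_2$. They are distinct, because
$g(u)-h(v)$ is separable in $v$. Theorem~\ref{thm_weil} and B\'ezout's
theorem would give at least
\begin{equation*}
2p-(\delta_1^2+\delta_2^2)\sqrt p-\delta_1\delta_2\ge2p-d^2\sqrt p>p
\end{equation*}
solutions. Hence $\nu\le1$ in Proposition~\ref{prop_values}. With $m=2$
we obtain
\begin{equation*}
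|g(H_2)\cap h(H_2)|\le p/4+d^2\sqrt p\le3p/8<N .
\end{equation*}
\end{IEEEproof}

\subsection{The List Size at Rate One Half}

\begin{theorem}[Every Prime] \label{thm_allprimes}
For every integer $r\ge1$ there is an $\eps_r>0$ such that
\begin{equation*}
L_1\Big(\F,\;\frac{p-1}2,\;\Big(\frac12+\eps_r\Big)p\Big)\ge p^r
\end{equation*}
for all sufficiently large primes $p$. One can take
$\eps_r=2^{-O(r\log\log r)}$ as $r$ grows.
\end{theorem}
\begin{IEEEproof}
Multiply the odd primes in increasing order until the product $m$ is at
least $8(r+2)$, and let $\ell_0$ be the last prime used. Chebyshev's
estimate gives $\ell_0=O(\log r)$, and $m\le8(r+2)\ell_0$. Put
\begin{equation*}
\eps_r=\min\{m^{-2},\;\ell_0^{-(r+1)}/10\}.
\end{equation*}
Two cases can occur.

1) The number $m$ divides $p-1$. We apply Theorem~\ref{thm_rate} with
$D=\F$, $\rho=1/2$, $s=1$ and $t=2$. Then $d\ge r+2$ and the gap is
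$m^{-2}$. The list has at least $p^{r+1}/8\ge p^r$ elements.

2) Some odd prime $\ell\le\ell_0$ does not divide $p-1$. We take the sets
of Proposition~\ref{prop_iter} with $j=r+1$ and $d=\ell^{r+1}$. Let
$w=\lceil N/d\rceil$ and $b=w-1$, and choose $T\subseteq\F$ uniformly
among the sets with $b$ elements. For each of our sets $M$, the mean of
$|T\cap M|$ is at most $b/2$. By Markov's inequality, $|T\cap M|\le3b/4$
with probability at least $1/3$. So there is one $T$ for which this holds
for at least a third of the sets. Proposition~\ref{prop_common} applies
with $k=N+b-w+1=(p-1)/2$. It gives at least $(p-1)^{r+1}/3\ge p^r$
polynomials, each with at least
\begin{equation*}
N+\frac b4\ge\frac{p-1}2+\frac{p-1}{8d}-\frac14
\ge\Big(\frac12+\frac1{10d}\Big)p
\end{equation*}
agreements, once $p$ is large.
\end{IEEEproof}

\begin{corollary}[Threshold for Polynomial Lists] \label{cor_iff}
Let $\eps(p)>0$ be any function on the odd primes. The list size
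$L_1(\F,(p-1)/2,(1/2+\eps(p))p)$ is bounded by a polynomial in $p$ if and
only if $\liminf_{p}\eps(p)>0$.
\end{corollary}
\begin{IEEEproof}
Sufficiency is the upper bound of~\cite{BCPZZ,Jer,HKS} quoted in the
introduction. If $\eps(p)$ tends to zero along a sequence of primes, then
Theorem~\ref{thm_allprimes} applies along this sequence for every $r$.
\end{IEEEproof}

\section{A Consequence for Proximity Gaps} \label{sec_prox}

Jeronimo~\cite{Jer} (see~\cite[Theorem~1.2]{HKS}) also bounds the number
of exceptional points on a line. In characteristic larger than $k$, if
$n^{C'(\rho,\eps)}$ words $y_0+\zeta y_1$ have agreement $(\rho+\eps)n$
with the code, then $y_0$ and $y_1$ both agree with codewords on one
common set of that size. Large lists are known to obstruct such
statements (see, e.g.,~\cite{BCHKS}). We recall the standard quotient
argument in the form that we need.

\begin{proposition}[From Lists to Lines] \label{prop_lines}
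Let $1\le L\le L_1(D,k,a)$ be an integer, and let $\mathbb{F}_q$ be an
extension of $\F$ with $q\ge p+Lk$. There are words
$y_0,y_1\in\mathbb{F}_q^D$ with the following properties. For at least
$L/2$ values $\zeta\in\mathbb{F}_q$, the word $y_0+\zeta y_1$ agrees with
a polynomial of degree less than $k$ in at least $a$ positions. No such
polynomial agrees with $y_1$ in more than $k$ positions.
\end{proposition}
\begin{IEEEproof}
Let $f_1,\dots,f_L$ belong to the list of $R$. For uniform
$z\in\mathbb{F}_q\setminus\F$, the mean number of pairs with
$f_i(z)=f_j(z)$ is at most $\binom L2k/(q-p)\le L/2$. Fix $z$ such that
the $f_i(z)$ take at least $L/2$ values, and put
\begin{equation*}
y_0(\alpha)=\frac{R(\alpha)}{\alpha-z},\qquad
y_1(\alpha)=\frac{-1}{\alpha-z}.
\end{equation*}
The word $y_0+f_i(z)y_1$ agrees with the polynomial
$(f_i(x)-f_i(z))/(x-z)$ wherever $f_i$ agrees with $R$. A polynomial $f$
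agrees with $y_1$ only at roots of $(x-z)f(x)+1$, which is nonzero and
has degree at most $k$.
\end{IEEEproof}

Together with Corollary~\ref{cor_exponent}, this shows that
$C'(\rho,\eps)=\Omega_\rho(1/\sqrt\eps)$ at every rate.

\section{Conclusion} \label{sec_concl}

We constructed many solutions of one Key Equation from images of
multiplicative subgroups. As a result, no fixed polynomial bounds the
lists of Reed--Solomon codes over prime fields up to capacity, whatever
the rate. The exponent is at least of order $1/\sqrt\eps$ on suitable
primes, and at rate $1/2$ it is unbounded on all primes.

Three questions remain. The lower bound on the exponent is still far from
the known upper bounds. We do not know whether
Theorem~\ref{thm_allprimes} extends to every rate, since for primes with
few small divisors of $p-1$ our sets have density one half. Finally, all
our evaluation sets fill a constant fraction of the field, and the method
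gives no information on whether lists are bounded when $p$ is much larger
than $n$.

\end{document}
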